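\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\spinc}{\mathrm{spin}^c}
\newcommand{\CPbar}{\overline{\C P^2}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Exotic $P^2$-knots from a torus bundle]{A short proof of the existence of exotic $P^2$-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Miyazawa's theorem that $S^4$ contains infinitely many smoothly inequivalent projective planes which are topologically unknotted. The invariant is Miyazawa's Real Seiberg--Witten degree, treated as a Leray--Schauder degree. A maximum principle argument shows that it is multiplicative and is preserved by certain equivariant surgeries. Three such surgeries reduce its calculation to the winding number of $w\mapsto\bar w^3$. No Floer theory is used.
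\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We begin with the statement and its history. Manifolds and embeddings are smooth, and topological isotopies are ambient.

\subsection{Exotic projective planes}
A \emph{$P^2$-knot} is a submanifold of $S^4$ diffeomorphic to $\R P^2$. The quotient of $\CPbar$ by complex conjugation is $S^4$, and the branch set is the standard $P^2$-knot $P_+$. It has normal Euler number $2$, and $\pi_1(S^4\setminus P_+)\cong\Z/2$.

Surfaces in $S^4$ that are topologically but not smoothly isotopic were found by Finashin, Kreck and Viro \cite{FKV} in non-orientable genus $10$. Miyazawa reached genus $1$ in \cite[Theorem 1.1]{Miy}. The purpose of this paper is to give a simpler proof of his theorem.

\begin{theorem}[Miyazawa; see Section \ref{sec:end}]\label{thm:main}
There are $P^2$-knots $P_0,P_1,P_2,\dots$, all topologically isotopic to $P_+$, such that the pairs $(S^4,P_n)$ and $(S^4,P_m)$ are not diffeomorphic when $n\ne m$.
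\end{theorem}

The knots $P_n$ are obtained as follows. Let $Y$ be the torus bundle over the circle with monodromy $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $\iota$ act by $-1$ on its fibers. Three surgeries along spheres in the fixed set turn $S^1\times Y$ into a simply connected manifold $Z$ with $Z/\iota\cong S^4$. The branch set is a $2$-knot $S$, and $P_n$ is the connected sum of $P_+$ and $n$ copies of $S$.

The Real Seiberg--Witten degree of $S^1\times Y$ can be calculated by hand, and equals $3$. The surgeries preserve the degree, and it follows that $P_n$ has degree $3^n$. As in \cite{Miy}, the topological isotopies come from the unknotting theorem for $P^2$-knots with group $\Z/2$ (Theorem \ref{thm:top}). Apart from that theorem, we use only textbook material: linear elliptic theory, the index of the Dirac operator, the Weitzenb\"ock formula, the Leray--Schauder degree, and basic topology.

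\subsection{Background on the degree and its calculation}
The proof in \cite{Miy} has two difficult parts. One is a gluing theorem for relative Real Bauer--Furuta invariants with values in Floer homotopy types, modeled on Khandhawit--Lin--Sasahira \cite{KLS}. The other is a signed count of solutions on $\Sigma(2,3,7)$, which rests on the description of monopoles and flow lines by Mrowka--Ozsv\'ath--Yu \cite{MOY}.

Further gluing formulas have been proved by Baraglia \cite{Bar}, Miyazawa--Park--Taniguchi \cite{MPT}, Bohm--Montague \cite{BM} and Kuhrman \cite{Ku3}. In particular, invariance of the degree under surgery on a $2$-knot is \cite[Proposition 7.3]{MPT}. Using monopole Floer theory, the count can now also be expressed as a Lefschetz number (Kuhrman \cite{Ku2}) or through the Alexander polynomial (Li \cite{Li}). The topology of Miyazawa's examples and their relatives is studied in \cite{HKM,Ku1}.

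Our proof takes the following ideas from earlier work.
\begin{itemize}
\item The invariant is Miyazawa's, and so is the plan of adding copies of a roll-spun $2$-knot to $P_+$.
\item Our gluing argument adapts Bauer's proof of the connected sum formula \cite{Bau}, in which one makes the equations linear on long necks and then permutes the necks. See \cite{Wu} for a $\mathrm{Pin}^-(2)$ version.
\item The closest earlier calculation is due to Kang--Park--Taniguchi \cite{KPT}. For certain Cappell--Shaneson $2$-knots they obtain the degree $3$ from a Kuranishi model at a reducible solution, which is the only solution. Proposition \ref{prop:sol} is a calculation of the same kind. Shrinking torus fibers to exclude irreducible solutions appears earlier in work of F.~Lin \cite{Lin}.
\end{itemize}
We add two things. The first is a short gluing proof on closed manifolds which covers all the surgeries and connected sums that are needed. The second is the passage from $S^1\times Y$ to $Z$. With this choice $\pi_1(Z)$ is computed in a few lines, and the quotient is visibly $S^4$, whereas recognizing a Cappell--Shaneson sphere as $S^4$ is a theorem in its own right \cite{Gom}.

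\subsection{Organization of the paper}
Section \ref{sec:SW} defines the degree and proves the gluing theorem. Section \ref{sec:inv} turns the degree into an invariant of $P^2$-knots. Section \ref{sec:ex} contains the calculation on $S^1\times Y$, the construction of $S$, and the proof of Theorem \ref{thm:main}.

\section{Involutions and the Seiberg--Witten degree}\label{sec:SW}
All $3$- and $4$-manifolds are oriented. Involutions preserve orientation and are all denoted by $\iota$, and metrics are $\iota$-invariant. We write $H^*(X)^-$ for the $(-1)$-eigenspace of $\iota^*$ on real cohomology, and $\Omega^*_-$ for the imaginary-valued forms $a$ with $\iota^*a=-a$. Our conventions for the Clifford multiplication $\rho$ are those of \cite{KM}.

\subsection{Real structures}
\begin{definition}
A \emph{Real structure} on a $\spinc$ structure over $(X^4,\iota)$ is an anti-linear isometric involution $I$ of the spinor bundles $S^\pm$ which covers $\iota$ and satisfies $I(\rho(a)\phi)=\rho(\iota^*a)I\phi$ for real $1$-forms $a$. A spinor is \emph{Real} if $I\phi=\phi$.

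A \emph{Real spin structure} is a spin structure together with a lift $\tilde\iota$ of $\iota$ such that $\tilde\iota^2=-1$. It determines the Real structure $I=\tilde\iota j$, where $j$ is the quaternionic structure of $S^\pm$.
\end{definition}

\begin{lemma}\label{lem:unique}
If $X$ is simply connected, any two Real structures on a given $\spinc$ structure are conjugate by a gauge transformation.
\end{lemma}
\begin{proof}
They are related by $I'=e^{if}I$ for a real function $f$. Since $I'^2=I^2=1$, the function $f-\iota^*f$ is constant. It changes sign under $\iota^*$, so it is zero. Hence $I'=e^{if/2}Ie^{-if/2}$.
\end{proof}

\subsection{The degree}
We use the Leray--Schauder degree \cite[Chapter 2]{Dei} in the following form. Let $f=D+c$ be a map of real Banach spaces, where $D$ is linear Fredholm of index zero and $c$ is continuous and compact. Let $\cU$ be an open set such that the zeros of $f$ in $\overline{\cU}$ form a bounded subset of $\cU$. Choose a finite rank operator $k$ with $D+k$ invertible. The \emph{degree of $f$ on $\cU$} will mean the absolute value of the Leray--Schauder degree of $(D+k)^{-1}f$ on a bounded neighborhood of these zeros in $\cU$. It is independent of $k$ and multiplicative for product maps. It is invariant under homotopies of $(D,c)$ along which the condition on the zeros holds with a uniform bound.

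\begin{definition}
A closed connected $4$-manifold $X$ with an involution and a Real $\spinc$ structure $(\mathfrak s,I)$ is \emph{admissible} if
\[
H^1(X)^-=0,\qquad H^+(X)^-=0,\qquad c_1(\mathfrak s)^2=\sigma(X).
\]
\end{definition}

Let $X$ be admissible. Choose a metric, with scalar curvature $\kappa$, and an $I$-invariant $\spinc$ connection $A_0$, with Dirac operator $D$. The real index of $D$ on Real spinors equals its complex index on all spinors, which is zero. Put $\omega=\frac12F^+_{A_0^t}$ and $q(\phi)=\rho^{-1}((\phi\phi^*)_0)$. For Real $\phi$, both lie in $\Omega^+_-$. By Hodge theory, for each $\eta\in\Omega^+_-$ there is a unique $G\eta\in\Omega^1_-$ with $d^+G\eta=\eta$ and $d^*G\eta=0$. The Real Seiberg--Witten equations
\begin{equation}\label{eq:SW}
d^*a=0,\qquad d^+a+\omega=q(\phi),\qquad D\phi+\rho(a)\phi=0,
\end{equation}
for $a\in\Omega^1_-$ and Real $\phi$, therefore reduce to the vanishing of
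\[
\cF\colon L^5_1(S^+)^I\to L^5(S^-)^I,\qquad
\cF(\phi)=D\phi+\rho\bigl(G(q(\phi)-\omega)\bigr)\phi .
\]
The second term is compact, since it factors through the compact inclusion $L^5_1\subset C^0$. By elliptic regularity the zeros are smooth, and a $C^0$ bound on them gives an $L^5_1$ bound. The same remarks apply to all the deformations of $\cF$ below.

All our $C^0$ bounds come from one inequality. Suppose that on some open set
\[
D\phi+\rho(b)\phi=0,\qquad d^+b+\omega=\chi q(\phi)+e,
\]
where $b$ and $e$ are imaginary forms and $\chi$ is a real function. Then the Weitzenb\"ock formula gives, with $\Delta=d^*d$,
\begin{equation}\label{eq:W}
\Delta|\phi|^2+\Bigl(\frac\kappa2+\chi|\phi|^2-2|\rho(e)|\Bigr)|\phi|^2\le0 .
\end{equation}
Taking $\chi=1$ and $e=0$ at a maximum of $|\phi|$, we see that every zero of $\cF$ satisfies $|\phi|^2\le\max(0,-\frac12\min\kappa)$.

\begin{definition}[cf.\ \cite{Miy}]
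We write $\deg X\in\Z_{\ge0}$ for the degree of $\cF$ on the whole space.
\end{definition}

The bound is uniform along paths of metrics and connections, so $\deg X$ does not depend on these choices.

\begin{lemma}\label{lem:psc}
If $X$ is admissible and has an invariant metric with $\kappa>0$, then $\deg X=1$.
\end{lemma}
\begin{proof}
Replacing $A_0$ by $A_0-G\omega$, we may assume $\omega=0$. The only zero of $\cF$ is $0$. The derivative there is $D$, which is injective by the Weitzenb\"ock formula and hence invertible.
\end{proof}

\subsection{Gluing}
\subsubsection{Statement and corollaries}
Let $N$ be a closed connected $3$-manifold with an involution and an invariant metric of positive scalar curvature, such that $H^1(N)^-=0$. Fix a translation-invariant Real spin structure on $\R\times N$.

\begin{theorem}\label{thm:glue}
Let $U_1,U_2,V_1,V_2$ be compact connected Real $\spinc$ $4$-manifolds with $\partial U_i=N=-\partial V_j$, whose structures agree with the given one on collars of the boundaries. If the four manifolds $X_{ij}=U_i\cup_NV_j$ are admissible, then
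\[
\deg X_{11}\cdot\deg X_{22}=\deg X_{12}\cdot\deg X_{21}.
\]
\end{theorem}

\begin{corollary}\label{cor:sum}
Let $X_1\#X_2$ be an equivariant connected sum of admissible manifolds, formed at points of fixed surfaces. Then the Real $\spinc$ structures glue to an admissible one, and $\deg(X_1\#X_2)=\deg X_1\cdot\deg X_2$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:unique}, the structures on invariant balls about the two points are isomorphic to the Real spin structure of $D^4$. So they glue, and the sum is clearly admissible. Take $U_1=X_1\setminus\Int D^4$ and $V_2=X_2\setminus\Int D^4$, and let $V_1$ and $U_2$ be the removed balls. Then $X_{21}$ is $S^4$ with a linear involution, which has degree $1$ by Lemma \ref{lem:psc}.
\end{proof}

For $p=1,2$, consider the manifolds
\[
V=S^p\times(D^{2-p}\times D^2),\qquad V'=D^{p+1}\times\partial(D^{2-p}\times D^2),
\]
with $\iota$ acting by $-1$ on the last factor $D^2$. They have the same boundary $S^p\times S^{3-p}$. If $V$ is equivariantly embedded in $X$, we say that $X'=(X\setminus\Int V)\cup V'$ is obtained by \emph{surgery on a fixed $p$-sphere}.

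When $X$ is spin, we call the surgery \emph{spin} if the spin structure on $\partial V$ extends over $V'$. For $p=2$ this is automatic. For $p=1$ it can always be arranged, because changing the embedding by a full rotation of $D^2$ along $S^1$ interchanges the two spin structures on $V$.

\begin{corollary}\label{cor:surgery}
Let $X$ be admissible with a Real spin structure, and let $X'$ be obtained by a spin surgery on a fixed $p$-sphere, $p=1,2$. Then $X'$ has an admissible Real spin structure with $\deg X'=\deg X$.
\end{corollary}
\begin{proof}
On $V$, $V'$ and $\partial V$ the involution is isotopic to the identity. Hence it lifts to the spin structure of $V'$, and one of the two lifts extends $\tilde\iota$, since $\partial V$ is connected. Also $H^*(\,\cdot\,)^-$ vanishes for these three spaces, so
\[
H^*(X')^-\cong H^*(X\setminus\Int V,\partial V)^-\cong H^*(X)^-,
\]
compatibly with the intersection forms. Surgery preserves the signature, so $X'$ is admissible.

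Apply Theorem \ref{thm:glue} with $U_1=X\setminus\Int V$, $U_2=-V$, $V_1=V$ and $V_2=V'$. The manifolds $X_{21}=S^p\times S^{4-p}$ and $X_{22}=S^4$ carry linear involutions acting trivially on cohomology. They are admissible and have degree $1$ by Lemma \ref{lem:psc}.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:glue}}
Put $K=U_1\sqcup U_2\sqcup V_1\sqcup V_2$. Fix a metric and an invariant connection $A_0$ on $K$ which are the product metric and the spin connection on the collars. For an integer $T\ge10$, insert a neck:
\[
X_{ij}=U_i\cup([-T,T]\times N)\cup V_j .
\]
Let $t$ be the coordinate along the necks. We must show that the maps $\cF$ of $X=X_{11}\sqcup X_{22}$ and of $X'=X_{12}\sqcup X_{21}$ have the same degree. We write $G$ and $G'$ for the inverses of $d^+$ on $X$ and $X'$. Constants $C$ do not depend on $T$.

\medskip
\noindent\underline{Step 1.} \emph{If $\eta\in\Omega^+_-$ is supported in $K$, then $\|G\eta\|_{C^0}\le C\|\eta\|_{C^0}$, and likewise for $G'$.}

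We work on one $X_{ij}$, put $a=G\eta$, and write $\|\cdot\|$ for $L^2$ norms. Cover $X_{ij}$ by the sets $N_k=[k-1,k+1]\times N$ for integers $|k|<T$, together with
\[
N_{-T}=U_i\cup([-T,-T+1]\times N),\qquad N_T=([T-1,T]\times N)\cup V_j.
\]
These have three isometry types, independent of $T$. Each has $H^1(N_k)^-=0$; for $k=\pm T$ this follows from the Mayer--Vietoris sequence of $X_{ij}$. So Hodge theory on $N_k$ gives $f_k\in\Omega^0_-(N_k)$ with
\[
\|a-df_k\|_{N_k}\le C\|da\|_{N_k}.
\]
On $[k,k+1]\times N$ the function $f_k-f_{k+1}$ is anti-invariant, so it has mean zero. By the Poincar\'e inequality its norm there is at most $C\|da\|_{N_k\cup N_{k+1}}$.

Define $f$ on $X_{ij}$ by interpolating linearly in $t$ from $f_k$ to $f_{k+1}$ on each of these cylinders, with $f=f_{-T}$ on $U_i$ and $f=f_T$ on $V_j$. Summing the squares of the estimates gives $\|a-df\|\le C\|da\|$. Now $a$ is orthogonal to $df$ because $d^*a=0$, and $\|da\|^2=2\|d^+a\|^2$ by Stokes' theorem. Since $K$ has fixed volume,
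\[
\|a\|\le\|a-df\|\le C\|\eta\|\le C\|\eta\|_{C^0}.
\]
The interior elliptic estimate for $d^*+d^+$ on balls of a fixed radius now gives the claim.

\medskip
\noindent\underline{Step 2.} \emph{We remove the term $q(\phi)$ from the necks.}

Fix an invariant function $\chi\colon K\to[0,1]$ which is $1$ outside the collars and $0$ near $\partial K$, and extend it by zero. Thus $\chi=1$ wherever $\kappa\le0$. Fix $R>0$ with $R^2>-\frac12\min\kappa$, and put
\[
\eta(\phi)=\chi q(\phi)-\omega,\qquad \cU=\{\phi:\ \max\nolimits_K|\phi|<R\}.
\]
The form $\eta(\phi)$ is supported in $K$ and depends only on $\phi|_K$.

Replace $q$ in $\cF$ by $(1-\tau+\tau\chi)q$, for $\tau\in[0,1]$. Let $\phi\neq0$ be a zero of one of these maps. At a maximum of $|\phi|$, inequality \eqref{eq:W} forces $\kappa\le0$, hence $\chi=1$, and hence $|\phi|<R$. So $\deg X_{11}\cdot\deg X_{22}$ is the degree on $\cU$ of
\begin{equation}\label{eq:cut}
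D\phi+\rho(G\eta(\phi))\phi .
\end{equation}
The corresponding statement holds for $X'$.

\medskip
\noindent\underline{Step 3.} \emph{We interchange the necks.}

Outside the region $|t|\le1$, the manifolds $X$ and $X'$ are naturally identified. Let $\beta$ be a cutoff function which equals $1$ near $K$, depends only on $t$ on the necks, vanishes for $|t|\le2$, and has $|d\beta|\le2/T$. Let $\theta(t)$ be a smooth function equal to $0$ for $t\le-1$ and to $\pi/2$ for $t\ge1$. Write a spinor on the two necks as a pair $(\phi_1,\phi_2)$ of spinors on $[-T,T]\times N$, where $\phi_i$ lives on the neck attached to $U_i$. Put $J(\phi_1,\phi_2)=(-\phi_2,\phi_1)$. Consider the following two homotopies on $X$, with $\tau\in[0,1]$:
\begin{align}
&D\phi+\rho(b)\phi,& b&=(1-\tau+\tau\beta)\,G\eta(\phi),\label{eq:A}\\
&D\phi+\tau\rho(d\theta)J\phi+\rho(b)\phi,& b&=\beta\,\bigl((1-\tau)G+\tau G'\bigr)\eta(\phi).\label{eq:B}
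\end{align}
The first starts at \eqref{eq:cut} and ends where the second starts.

Define an isomorphism $\Theta$ from Real spinors on $X$ to Real spinors on $X'$ to be $e^{\theta J}$ on the necks, $1$ on $U_1\sqcup U_2\sqcup V_1$, and $-1$ on $V_2$. It conjugates $D+\rho(d\theta)J$ to the Dirac operator of $X'$. Outside $|t|\le1$ it is locally $\pm1$ under the natural identification, so it preserves $\eta(\phi)$ and $\cU$. Therefore $\Theta$ conjugates the end of \eqref{eq:B} to the end of the homotopy \eqref{eq:A} for $X'$.

It remains to show that for large $T$, every zero $\phi\in\overline{\cU}$ of \eqref{eq:A} or \eqref{eq:B} satisfies $|\phi|<R$ on all of $X$. The argument applies equally to \eqref{eq:A} on $X'$.

\medskip
\noindent\underline{Step 4.} \emph{The bound on the zeros.}

Since $\phi\in\overline{\cU}$, Step 1 bounds $G\eta(\phi)$ and $G'\eta(\phi)$ independently of $T$. As $\beta=1$ on the support of $\eta(\phi)$, we get
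\[
d^+b+\omega=\chi q(\phi)+e,\qquad |e|\le C/T,\qquad e|_K=0 .
\]
Define $\mu>0$ by $4\mu^2=\min_N\kappa$. Choose $T$ so large that $2|\rho(e)|\le\mu^2$ and $2\cosh\mu<\cosh\mu T$.

Inequality \eqref{eq:W} holds for $\phi$ outside $|t|\le1$. On $|t|<2$ we have $b=0$, and the two components of $\phi$ in case \eqref{eq:A}, or of $e^{\tau\theta J}\phi$ in case \eqref{eq:B}, are harmonic spinors. So \eqref{eq:W} applies to these components. The function $h=|\phi_1|^2+|\phi_2|^2$ is unchanged by the rotation, and we conclude that
\[
\Delta h+\mu^2h\le0\qquad\text{on all of }[-T,T]\times N.
\]
Suppose that $m=\max_X|\phi|$ is positive. The maximum principle gives
\[
h\le2m^2\,\frac{\cosh\mu t}{\cosh\mu T},
\]
which is less than $m^2$ for $|t|\le1$. Thus $|\phi|$ attains its maximum at a point where \eqref{eq:W} holds, and at that point $\frac\kappa2+\chi m^2\le2|\rho(e)|$. This is impossible on the necks. On $K$ it forces $\kappa\le0$, hence $\chi=1$, and hence $m<R$. \qed

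\section{The invariant of $P^2$-knots}\label{sec:inv}
For a connected surface $\Sigma\subset S^4$, let $X(\Sigma)$ be the double branched cover with its covering involution.

\begin{definition}
Let $P$ be a $P^2$-knot such that $X(P)$ is simply connected with intersection form $\langle-1\rangle$. Every Real $\spinc$ structure on $X(P)$ with $c_1^2=-1$ is admissible. Let $\cD(P)\subset\Z_{\ge0}$ be the set of their degrees.
\end{definition}

The set $\cD(P)$ depends only on the diffeomorphism type of $(S^4,P)$. Indeed, a diffeomorphism of pairs can be isotoped to be a linear isometry on normal disks, and then it lifts to an equivariant diffeomorphism of the covers. The lift preserves orientation because both covers have signature $-1$.

\begin{proposition}\label{prop:Pn}
Let $S\subset S^4$ be a $2$-knot such that $Z=X(S)$ is simply connected, and give $Z$ a Real spin structure. Then $P_n=P_+\#nS$ satisfies
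\[
\pi_1(S^4\setminus P_n)\cong\Z/2,\qquad \cD(P_n)=\{(\deg Z)^n\}.
\]
\end{proposition}
\begin{proof}
The Euler characteristic of $Z$ is $2$, so $Z$ is a homotopy sphere. Hence $X(P_n)=\CPbar\#nZ$ is simply connected with intersection form $\langle-1\rangle$. The group $\pi_1(X(P_n))$ is the quotient of an index two subgroup of $\pi_1(S^4\setminus P_n)$ by the squares of the meridians. These squares are already trivial, because of the summand $P_+$. So the index two subgroup is trivial.

On $\C P^2$, the two $\spinc$ structures with $c_1^2=1$ have spinor bundles $\Lambda^{0,*}\otimes\mathcal O(k)$ for $k=-1,-2$. Complex conjugation induces Real structures on them. Reversing orientation, we get Real structures on both $\spinc$ structures of $\CPbar$ with $c_1^2=-1$. They have degree $1$, by Lemma \ref{lem:psc} for the Fubini--Study metric. By Corollary \ref{cor:sum}, both $\spinc$ structures of $X(P_n)$ with $c_1^2=-1$ carry Real structures of degree $(\deg Z)^n$. By Lemma \ref{lem:unique} they carry no others, up to isomorphism.
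\end{proof}

\section{The examples and their degrees}\label{sec:ex}
\subsection{A torus bundle of degree three}
Let $T^2=\R^2/\Z^2$, and put
\[
B=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
Y=(\R\times T^2)/\bigl((t+1,v)\sim(t,Bv)\bigr),\qquad M=S^1\times Y.
\]
Let $s$ be the coordinate on $S^1$, and let $\iota(s,t,v)=(s,t,-v)$. Choose linear coordinates $x,y$ on $\R^2$ with $x\circ B=e^\lambda x$ and $y\circ B=e^{-\lambda}y$, where $\lambda>0$. The forms
\[
e^0=ds,\qquad e^1=dt,\qquad e^2=e^{\lambda t}dx,\qquad e^3=e^{-\lambda t}dy
\]
are defined on $M$, and we declare them to be an oriented orthonormal coframe. This gives a spin structure with $S^+=S^-=M\times\C^2$. The maps $\rho(e^0),\dots,\rho(e^3)\colon S^+\to S^-$ are
\[
1,\qquad
\sigma_1=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}0&i\\i&0\end{pmatrix}.
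\]
Let $A_0$ be the spin connection, so that $\omega=0$. In the Dirac operator, the zeroth order terms $\pm\frac\lambda2\sigma_1$ coming from the two warping factors cancel, leaving
\[
D=\partial_s+\sigma_1\partial_t+e^{-\lambda t}\sigma_2\partial_x+e^{\lambda t}\sigma_3\partial_y .
\]

The involution rotates the $(e^2,e^3)$-plane through $\pi$, and it lifts to $\tilde\iota=\sigma_1\iota^*$, whose square is $-1$. With $j(\phi_1,\phi_2)=(-i\bar\phi_2,i\bar\phi_1)$, the Real structure is $I(\phi_1,\phi_2)=\iota^*(\bar\phi_2,\bar\phi_1)$. The real cohomology ring of $M$ is generated by the invariant forms $e^0$, $e^1$ and $e^2\wedge e^3$, and $\sigma(M)=0$. So $M$ is admissible.

\begin{proposition}\label{prop:sol}
For this Real spin structure, $\deg M=3$.
\end{proposition}
\begin{proof}
Call a form or spinor \emph{basic} if its components in the above frames depend only on $(s,t)$.

\medskip
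\noindent\underline{Step 1.} \emph{If the fibers are small, then all solutions of \eqref{eq:SW} and all Real harmonic spinors are basic.}

Let $g_n$ be the metric obtained by using $x/n,y/n$ in place of $x,y$. Multiplication by $n$ on the fibers is an equivariant covering $(M,g_1)\to(M,g_n)$ that preserves the coframes. So a solution for $g_n$ pulls back to a solution $u=(a,\phi)$ for $g_1$ which is $\frac1n\Z^2$-periodic on each fiber.

We work on $(M,g_1)$, with constants independent of $n$. Write \eqref{eq:SW} as $Lu+Q(u)=0$, where $L=(d^*+d^+)\oplus D$ and $Q$ is pointwise quadratic. The bound on $\phi$ and the equation $a=Gq(\phi)$ give $|u|\le C$. Decompose sections as $u=u_0+u'$, where $u_0$ is the fiberwise average. The coefficients of $L$ and $Q$ do not depend on $x,y$, so $Lu'=-(Q(u)-Q(u_0))'$. Thus $\|Lu'\|_{L^2}\le C\|u'\|_{L^2}$. The Poincar\'e inequality for $\frac1n\Z^2$-periodic functions and the elliptic estimate for $L$ give
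\[
n\|u'\|_{L^2}\le C\|u'\|_{L^2_1}\le C\bigl(\|Lu'\|_{L^2}+\|u'\|_{L^2}\bigr)\le C\|u'\|_{L^2}.
\]
Hence $u'=0$ when $n$ is large. The same argument with $Q=0$ applies to harmonic spinors. We fix such an $n$ and rename $x/n,y/n$ as $x,y$.

\medskip
\noindent\underline{Step 2.} \emph{The only zero of $\cF$ is $0$.}

A basic Real spinor has the form $\phi=(w,\bar w)$. A basic element of $\Omega^1_-$ has the form $a=i(a_2e^2+a_3e^3)$ with $a_2,a_3$ real, and it satisfies $d^*a=0$. Put
\[
z=i(a_2+ia_3),\qquad [z]=\begin{pmatrix}0&\bar z\\z&0\end{pmatrix},\qquad \bar\partial=\partial_s+i\partial_t .
\]
We have $de^2=\lambda e^1\wedge e^2$ and $de^3=-\lambda e^1\wedge e^3$. The forms $e^0\wedge e^k$, $e^1\wedge e^2$ and $e^1\wedge e^3$ act on $S^+$ by $-\sigma_k$, $-\sigma_3$ and $\sigma_2$. Hence
\[
\rho(a)=[z],\qquad \rho(d^+a)=[-\bar\partial z+i\lambda\bar z],\qquad \rho(q(\phi))=[\bar w^2],
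\]
and \eqref{eq:SW} becomes the following system on the $(s,t)$-torus:
\begin{equation}\label{eq:reduced}
\bar\partial z-i\lambda\bar z+\bar w^2=0,\qquad \bar\partial w+\bar z\bar w=0 .
\end{equation}
For a solution, the chain rule gives
\[
\bar\partial\Bigl(zw^2+\frac{i\lambda}2z^2\Bigr)=-|w^2+i\lambda z|^2-2|zw|^2 .
\]
The left side has integral zero. So $z=iw^2/\lambda$ and $zw=0$, and therefore $z=w=0$.

\medskip
\noindent\underline{Step 3.} \emph{The degree of $\cF$ near $0$ is $3$.}

By Step 1, a Real harmonic spinor is $(w,\bar w)$ with $\bar\partial w=0$, so it is constant. Let $\Pi$ be the projection onto constant spinors given by averaging over $M$. The formula for $D$ shows that $\Pi D=0$. Since $D$ has index zero, it restricts to an isomorphism $\ker\Pi\to\ker\Pi$.

Write $\cF=D+c$, where $c(\phi)=\rho(Gq(\phi))\phi$ is a bounded homogeneous cubic map. If $\phi=(w,\bar w)$ is constant, the first equation of \eqref{eq:reduced} shows that $Gq(\phi)$ is the basic form with $z=iw^2/\lambda$. So $c$ sends constant spinors to constant spinors, by the map
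\begin{equation}\label{eq:cubic}
\C\to\C,\qquad w\mapsto\bar z\bar w=-i\bar w^3/\lambda .
\end{equation}
For general $\phi$, write $\phi=\Pi\phi+\psi$ and put $\cF_\tau(\phi)=D\psi+c(\Pi\phi+\tau\psi)$ for $\tau\in[0,1]$. A zero of $\cF_\tau$ satisfies
\[
D\psi=-(1-\Pi)\bigl(c(\Pi\phi+\tau\psi)-c(\Pi\phi)\bigr),
\]
so $\|\psi\|\le C\|\phi\|^2\|\psi\|$ in $L^5_1$. In a small ball this forces $\psi=0$, and then $\phi=0$ by \eqref{eq:cubic}. Hence $\cF=\cF_1$ and $\cF_0$ have the same degree on this ball. The map $\cF_0$ is the product of a linear isomorphism and the map \eqref{eq:cubic}, whose winding number is $-3$.
\end{proof}

\subsection{Construction of the $2$-knot}
The matrix $B$ permutes the three points of order two in $T^2$ cyclically. So the fixed set of $\iota$ on $Y$ consists of the zero section $c_0$ and a circle $c_1$ which covers the base three times.

Let $\nu=c_0\times D^2$ be a fiberwise tubular neighborhood of $c_0$ on which $\iota$ acts by $-1$ on $D^2$. Choose its trivialization so that the resulting surgery on the fixed circle $\{\mathrm{pt}\}\times c_0\subset M$ is spin. Let $E$ be a disk with boundary $c_0$, and consider the Dehn surgery
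\[
Y'=(Y\setminus\Int\nu)\cup(E\times\partial D^2).
\]
The involution extends by $-1$ on $\partial D^2$, and its fixed set in $Y'$ is $c_1$.

Let $\gamma$ be a simple closed curve in the fixed torus $S^1\times c_1\subset S^1\times Y'$ which runs once around each factor. We define $Z$ to be the result of a spin surgery on the fixed circle $\gamma$. This last step is a form of twist-roll spinning \cite{Lit}.

\begin{proposition}\label{prop:Z}
The manifold $Z$ has the following properties.
\begin{enumerate}
\item It has an admissible Real spin structure with $\deg Z=3$.
\item It is the double cover of the standard $S^4$ branched along a $2$-knot $S$.
\item It is simply connected.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (1)]
By Proposition \ref{prop:sol} and Corollary \ref{cor:surgery}, it suffices to obtain $S^1\times Y'$ from $M$ by spin surgeries on fixed spheres. For a compact $3$-manifold $H$ with $\partial H=(S^1\times c_0)\sqcup\Sigma$, put
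\[
M(H)=\bigl(S^1\times(Y\setminus\Int\nu)\bigr)\cup(H\times\partial D^2)\cup(\Sigma\times D^2),
\]
with $\iota=-1$ on $D^2$. For $H=S^1\times c_0\times[0,1]$ this is $M$. Attaching a $(p+1)$-handle to $H$ along $S^p\times D^{2-p}\subset\Sigma$ removes $V=S^p\times D^{2-p}\times D^2$ from $M(H)$ and inserts
\[
(D^{p+1}\times D^{2-p}\times\partial D^2)\cup(D^{p+1}\times\partial D^{2-p}\times D^2)=V'.
\]
So it is a surgery on a fixed $p$-sphere. A $2$-handle along $\{\mathrm{pt}\}\times c_0$, followed by a $3$-handle, turns $H$ into $S^1\times E$ and $M(H)$ into $S^1\times Y'$. The first surgery is spin by our choice, and the second is spin automatically.
\end{proof}

\begin{proof}[Proof of (2)]
The quotient $(Y\setminus\Int\nu)/\iota$ is an orientable disk bundle over the circle, hence a solid torus. The quotient $(E\times\partial D^2)/\iota$ is a solid torus whose meridian crosses the boundary of each of these disks once. Thus $Y'/\iota\cong S^3$.

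It follows that $Z/\iota$ is obtained from $S^1\times S^3$ by surgery on a circle that generates $\pi_1$. Homotopic circles in a $4$-manifold are isotopic, so we may take this circle to be $S^1\times\{\mathrm{pt}\}$. Both framings give $S^4$, because the twist relating them extends over the complementary $S^1\times D^3$. The fixed set of $Z$ is the torus $S^1\times c_1$ surgered along $\gamma$, which is a sphere.
\end{proof}

\begin{proof}[Proof of (3)]
Let $\pi=\pi_1(Y\setminus c_0)$, based at the point $(\frac12,\frac12)\in c_1$ of a fiber. The group $F$ of the punctured fiber is free on the two straight loops $a,b$ parallel to the axes, and $\iota_*$ inverts both. By Nielsen's theorem, an automorphism of $F$ is determined up to conjugation by its action on $H_1(F)$ \cite[Proposition I.4.5]{LS}. So we may write
\[
\pi=\langle a,b,t\mid tat^{-1}=a^2b,\ tbt^{-1}=ab\rangle .
\]
In particular $H_1(Y\setminus c_0)$ is generated by $t$, and $H_1(Y')=0$.

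We first find the class $\ell\in Ft^3$ of the loop $c_1$. Write $\iota_*t=ft$ with $f\in F$. Applying $\iota_*$ to the relations gives $f(a^2b)f^{-1}=ba^2$ and $f(ab)f^{-1}=ba$. Since $a^2b$ and $ab$ generate $F$, which has trivial center, we get $f=b$. Then
\[
\iota_*(t^3)=(bt)^3=b\cdot ab\cdot a^2bab\cdot t^3=(ba)^2(ab)^2t^3,
\]
so $\iota_*$ fixes $(ab)^2t^3$. It also fixes $\ell$, and it fixes no nontrivial reduced word in $a,b$. Therefore
\[
\ell=(ab)^2t^3=t\,(b^2t^3)\,t^{-1}.
\]

Next, the group $\pi/\langle\!\langle\ell\rangle\!\rangle$ is solvable. Indeed, it is generated by $b$ and $t$, so the element $b^2=t^{-3}$ is central. Modulo this element we have $b^2=(ab)^2=1$ and $a=a(ab)^2=t^2bt^{-2}$, so also $a^2=1$. Then $a$ and $b$ commute, and they generate an abelian normal subgroup with cyclic quotient.

Finally, $\pi_1(Z)=(\Z\times\pi_1(Y'))/\langle\!\langle\gamma\rangle\!\rangle$, and killing $\gamma$ identifies the generator of $\Z$ with $\ell^{\pm1}$. So $\pi_1(Z)$ is a quotient of $\pi_1(Y')$, and hence of $\pi$, in which $\ell$ is central. It is therefore solvable. It is also perfect, because $H_1(Y')=0$. Hence it is trivial.
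\end{proof}

\subsection{The $P^2$-knots}\label{sec:end}
We use the genus one case of the unknotting theorem of Conway, Orson and Powell. This case goes back to Lawson \cite{Law}.

\begin{theorem}[{\cite[Theorem A]{COP}}]\label{thm:top}
A $P^2$-knot whose complement has fundamental group $\Z/2$ is topologically isotopic to the standard $P^2$-knot with the same normal Euler number.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$ be the $2$-knot of Proposition \ref{prop:Z}, and put $P_n=P_+\#nS$ for $n\ge0$. Its normal Euler number is $2$. By Proposition \ref{prop:Pn} its group is $\Z/2$, so Theorem \ref{thm:top} shows that it is topologically isotopic to $P_+$. By the same proposition $\cD(P_n)=\{3^n\}$. Hence $(S^4,P_n)$ and $(S^4,P_m)$ are not diffeomorphic when $n\ne m$.
\end{proof}

\end{document}
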